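\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bs}{Bs}

\title[A short proof of the explicit Sarkisov program]{A short proof of the explicit Sarkisov program for regular rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

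\begin{abstract}
We give an elementary proof of the classification of rational Mori fibre spaces of dimension two, and of the Sarkisov links between them, over an arbitrary field. The theorem is due to Bernasconi, Fanelli, Schneider and Zimmermann. Our proof never extends the ground field. It includes a proof of the Sarkisov program for excellent surfaces, with its relations, by descent on a single number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the classification of two-dimensional rational Mori fibre spaces, and of the links joining them, over any field $k$. For perfect $k$ the classification is due to Iskovskikh \cite{Isk96}. In general it is the main result of Bernasconi, Fanelli, Schneider and Zimmermann \cite[Theorem C]{BFSZ}, and theirs is the only proof we know. The obstacle is that a regular surface may become singular, or even non-normal, over $\overline k$. Their argument has three inputs:
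\begin{enumerate}
\item[(a)] the log minimal model program for excellent surfaces \cite{Tan18}, together with the polyhedral geography of ample models \cite{HM13,Kal13,LZ20};
\item[(b)] the description of regular del Pezzo surfaces after base change to $\overline k$ \cite{PW22,BT22,Tan24,BM24}, followed by descent to $k$;
\item[(c)] a case-by-case search for integer solutions of a quadratic equation.
\end{enumerate}
We use none of these. Our only inputs are the textbook facts on regular surfaces listed in Section~\ref{ss:facts}.

\subsection*{Explicit Sarkisov program}
The first step is the following statement, proved in \cite[Theorem A and \S3.3]{BFSZ} by means of (a).

\begin{theoremA}[cf.\ Theorem~\ref{thm:sarkisov}]
Consider regular two-dimensional Mori fibre spaces, projective over an excellent ring. Sarkisov links and isomorphisms generate all birational maps between them. Trivial and elementary relations generate all relations between links.
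\end{theoremA}

Fix a common resolution $Z$ and a generic ample $\RR$-divisor $A$ on it. The \emph{weight} of a Mori fibre space $X$ below $Z$ is the sum of the multiplicities of $A$ at the points blown up by $Z\to X$. If $X$ is a conic bundle, we add half the degree of $A$ on the generic fibre. A link changes exactly one term of this sum, and exactly one Mori fibre space admits no link lowering the weight. These two facts give both the generators and the relations.

The main theorem is the classification.

\begin{theoremB}[cf.\ Section~\ref{ss:main}]
Let $k$ be any field, and write $X_d$ for a regular del Pezzo surface of degree $d$ over $k$.
\begin{enumerate}
\item A two-dimensional rational Mori fibre space over $k$ belongs to this list:
\begin{enumerate}
\item over a point: $\PP^2$, a quadric $X_8\subset\PP^3$, an $X_6$ or an $X_5$, of Picard rank $1$;
\item over $\PP^1$: a Hirzebruch surface $\FF_n$, an $X_5$ with a birational morphism to $\PP^2$, or an $X_6$ with a birational morphism to a quadric $X_8$.
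\end{enumerate}
\item A Sarkisov link between such spaces belongs to this list:
\begin{enumerate}
\item types \textup{I} and \textup{III}: the blow-ups $\FF_1\to\PP^2$, $X_5\to\PP^2$ and $X_6\to X_8$ of a point of degree $1$, $4$ and $2$ respectively;
\item type \textup{II} over $\PP^1$: elementary transformations $\FF_n\dashrightarrow\FF_m$, $X_5\dashrightarrow X_5'$ and $X_6\dashrightarrow X_6'$;
\item type \textup{II} over a point: the links in Table~\ref{tab:links};
\item type \textup{IV}: the exchange of the two rulings of $\PP^1\times\PP^1$.
\end{enumerate}
\end{enumerate}
\end{theoremB}

As in \cite[Theorem C]{BFSZ}, it is not asserted that every case occurs over a given field. By Theorem~A, it suffices to show that no link leads out of the list. To do so, we compute the discriminant of the Picard lattice of a link from each of its two ends. Together with Riemann--Roch, this replaces (b) and (c).

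\subsection*{Earlier work}
Untwisting a map at a point of large multiplicity is the Noether--Fano method \cite{Cor95,Isk96}. There, progress is measured by a lexicographically ordered triple, and termination needs a separate argument. Working below a fixed resolution appears in \cite{BrM97}, and an orientation of the graph of links by untwisting appears in \cite{He23}. The language of rank $r$ fibrations and elementary relations comes from \cite{Kal13,LZ20,BLZ21}. Our treatment of relations follows the pattern of Newman's lemma \cite{New42}.

Comparing the two bases of the Picard group of a link is familiar from Fano threefolds \cite{Tak89}. Lemma~\ref{lem:index} is a hyperplane section argument in the style of \cite{Fuj90}. The adjunction step in Lemma~\ref{lem:conic}(3) is adapted from \cite[Lemma 17]{KM17} and \cite[\S4.2]{BFSZ}, and the computation in Proposition~\ref{prop:IV} is also in \cite[\S4.2]{BFSZ}. To our knowledge, the new points are the weight and the use of the discriminant to avoid base change.

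Section~\ref{s:prelim} collects the facts we quote. Section~\ref{s:sarkisov} proves Theorem~A. Section~\ref{s:rank1} contains two lemmas on rational Mori fibre spaces, and Section~\ref{s:links} classifies the links and proves Theorem~B. The results on relations in Section~\ref{ss:relations} are not needed for Theorem~B.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
\begin{enumerate}
\item The base $T$ is an integral, separated, regular, excellent scheme of dimension at most $1$. A \emph{contraction} is a projective morphism $\pi\colon X\to B$ with $\pi_*\OO_X=\OO_B$. A \emph{surface} is a regular integral scheme of dimension $2$ with a contraction to $T$.
\item This covers the setting of Theorem~A. Given a Mori fibre space $X$ projective over an excellent ring, take $T=\Spec H^0(X,\OO_X)$, which is a birational invariant.
\item \emph{Points} are closed. A \emph{curve} on a surface is an integral closed subscheme $C$ of dimension $1$ lying over a point $t\in T$. Degrees and dimensions are taken over $k(t)$, and $d_C=h^0(\OO_C)$.
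\item Ampleness, nefness and numerical equivalence $\equiv$ are relative to $T$ unless another base is named. A divisor and its pull-backs are denoted by the same letter.
\end{enumerate}

\subsection{Birational geometry of regular surfaces}\label{ss:facts}
We use the following standard facts; see \cite[\S\S9.1--9.3]{Liu02}, \cite{Kle66} and \cite[\S2]{Tan18}.
\begin{enumerate}
\item[(F1)] \emph{Blow-ups.} The blow-up $Y\to X$ of a point $x$ is a surface, with exceptional curve $E\simeq\PP^1_{k(x)}$ and $H^j(\OO_Y)=H^j(\OO_X)$. The sum $\Pic Y=\Pic X\oplus\ZZ E$ is orthogonal, $K_Y=K_X+E$, and $E^2=-\deg x$. Conversely, by Castelnuovo's criterion, every curve with $E^2<0$ and $K_Y\cdot E<0$ is exceptional in this sense.

\item[(F2)] \emph{Factorisation.} Finitely many birational surfaces are dominated by a common surface. A birational morphism $Z\to X$ of surfaces is a composition of blow-ups, and is determined by the curves it contracts. It factors through the blow-up of any point of $X$ over which it is not an isomorphism. We write $\Bs(Z/X)$ for the set of points blown up, including the infinitely near ones. It does not depend on the order of the blow-ups.

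\item[(F3)] \emph{Adjunction.} A curve $C$ satisfies $(K+C)\cdot C=-2\chi(\OO_C)$ and $\chi(\OO_C)\le d_C$. Moreover $d_C$ divides $D\cdot C$ for every divisor $D$.

\item[(F4)] \emph{Zariski's lemma.} For a contraction to a one-dimensional base, the intersection form on the components of a closed fibre is negative semi-definite. Its kernel is spanned over $\QQ$ by the fibre.

\item[(F5)] \emph{Nakai--Moishezon.} A divisor $D$ is ample over a one-dimensional base if and only if it is positive on all curves in the fibres. It is ample over a field if and only if it is positive on all curves and $D^2>0$. In particular, birational push-forward preserves ampleness.

\item[(F6)] \emph{Riemann--Roch.} Over a field, $\chi(D)=\chi(\OO)+\frac12D\cdot(D-K)$ and $h^2(D)=h^0(K-D)$. The closed cone of curves $\NE$ contains no line, and its classes of positive square are interior to it.
\end{enumerate}

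\begin{lemma}\label{lem:genus0}
Let $C$ be an integral projective curve over a field, with $h^0(\OO_C)=1$ and $h^1(\OO_C)=0$. A line bundle $L$ of degree $e\ge0$ on $C$ is globally generated, and $h^0(L)=e+1$. If $e=0$ then $L$ is trivial, and if $e=1$ then $C\simeq\PP^1$.
\end{lemma}

\begin{proof}
Since $\chi(L)=e+1>0$, there is a non-zero section. Let $D$ be its zero scheme. The sequence $0\to\OO_C\to L\to L|_D\to0$ stays exact on global sections, which gives the first claims. If $e=1$, then $L$ defines a finite morphism $C\to\PP^1$ of degree $1$.
\end{proof}

\section{Sarkisov program for excellent surfaces}\label{s:sarkisov}

\subsection{Rank $r$ fibrations and Sarkisov links}

\begin{definition}
A \emph{rank $r$ fibration} $Y/S$ is a contraction over $T$ from a surface $Y$, such that $\dim S\le1$, $\rho(Y/S)=r$ and $-K_Y$ is ample over $S$. It is a \emph{Mori fibre space} if $r=1$, a \emph{conic bundle} if $\dim S=1$, and a \emph{del Pezzo surface} if $\dim S=0$.
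\end{definition}

Thus either $S=T$, or $T$ is a point and $S$ is a curve. In this section all surfaces are \emph{marked} by an identification of their function field with a fixed field, and morphisms respect the markings. We say that $Y/S$ \emph{dominates} $X/B$ if $Y\to S$ factors as $Y\to X\to B\to S$. Fibrations dominating each other are identified.

\begin{lemma}\label{lem:rank}
Let $Y/S$ be a conic bundle, and let $n_b$ be the number of components of the fibre over a point $b$. Then $K_Y$ has degree $-2$ on the generic fibre, and $\rho(Y/S)=1+\sum_b(n_b-1)$. If $S\ne T$, then $\rho(Y/T)=\rho(Y/S)+1$.
\end{lemma}

\begin{proof}
The generic fibre has $h^0(\OO)=1$ and $\deg K<0$, so it has $h^1(\OO)=0$ and $\deg K=-2$. By Lemma~\ref{lem:genus0}, $\Pic(Y)_\QQ$ is then spanned by $K_Y$ and the components of fibres. Now apply (F4).
\end{proof}

\begin{lemma}[Two-ray game]\label{lem:tworay}
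A rank $2$ fibration $Y/S$ dominates exactly two Mori fibre spaces. They correspond to the two boundary rays of $\NE(Y/S)$. Each ray is spanned by an exceptional curve, whose contraction gives a Mori fibre space $X/S$, or by a fibre of a Mori conic bundle $Y/B$ with $B\ne S$.
\end{lemma}

\begin{proof}
By counting ranks, every dominated Mori fibre space arises from a boundary ray in this way. We must show that both rays can be contracted. If $\dim S=1$, then by Lemma~\ref{lem:rank} exactly one fibre is reducible, and it has two components. Both are exceptional by (F4) and (F1).

Let $S$ be a point, and let $v$ span a boundary ray. By (F6), $v^2\le0$. If $v^2<0$, then $v\cdot C<0$ for some curve $C$. All other curves are non-negative on $C$, so $C$ spans the ray by extremality. It is exceptional by (F1).

Suppose $v^2=0$. There are divisor classes $L=tv+\varepsilon$, not interior to $\NE(Y)$, with $t\to\infty$ and $\varepsilon\to0$. This is clear if the ray is rational, and otherwise follows from the density of the multiples of an irrational number modulo $1$. As $-K_Y\cdot v>0$, (F6) gives $h^0(L)\ge\frac t2(-K_Y\cdot v)+o(t)$. So for large $t$ the class $L$ moves in a pencil, and hence lies on the ray. The moving part of the pencil also lies on the ray, by extremality. It has square $0$, so it has no base points. The Stein factorisation of the resulting morphism is the required conic bundle.
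\end{proof}

\begin{definition}
The birational map between these two Mori fibre spaces is a \emph{Sarkisov link}. It has type II if both rays are exceptional, and type IV if neither is. Otherwise it has type I from the del Pezzo surface to the conic bundle, and type III in the other direction.

For a surface $Z$, let $\Gamma(Z/T)$ be the graph whose vertices are the Mori fibre spaces $X/B$, and whose edges are the rank $2$ fibrations $Y/S$, such that $Z$ dominates $X$, respectively $Y$.
\end{definition}

An edge at the vertex $X/B$ has one of two forms. It is either $Y/B$, where $Y$ is the blow-up of a point $x\in X$ belonging to $\Bs(Z/X)$, or it is $X/T$ with $B\neq T$.

If $W/S$ is a rank $3$ fibration dominating a Mori fibre space, then $\Gamma(W/S)$ is a cycle; we reprove this in Lemma~\ref{lem:cycle}. Going once around it gives an \emph{elementary relation}. The \emph{trivial relations} cancel a link against its inverse, or absorb isomorphisms.

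\subsection{Statement and proof of the Sarkisov program}\label{ss:proof}

\begin{theorem}\label{thm:sarkisov}
Let $Z$ be a surface dominating a Mori fibre space.
\begin{enumerate}
\item The graph $\Gamma(Z/T)$ is connected.
\item Every closed path in $\Gamma(Z/T)$ can be reduced to a constant path by trivial and elementary relations.
\end{enumerate}
\end{theorem}

This implies Theorem~A. Indeed, a birational map, or a relation between links, marks the finitely many surfaces involved, and we take for $Z$ a surface dominating them all.

Choose ample divisors $A_1,\dots,A_l$ spanning $N^1(Z/T)_\QQ$, and positive real numbers $t_1,\dots,t_l$ that are linearly independent over $\QQ$. Put
\[
A=\sum t_jA_j,\qquad \Lambda=\sum\tfrac12\ZZ_{\ge0}\,t_j\subset\RR .
\]
Every bounded subset of $\Lambda$ is finite. If $Z$ dominates $Y$, let $A_Y$ be the push-forward of $A$, which is ample by (F5). If $C$ is a sum of curves on $Y$ with $K_Y\cdot C<0$, define its \emph{slope} by
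\[
s(C)=\frac{A_Y\cdot C}{-K_Y\cdot C}.
\]
The slope does not change when $C$ is pulled back to $Z$. It has two further properties.
\begin{enumerate}
\item[(S1)] If $s(C)=s(C')$, then $C$ and $C'$ are numerically proportional on $Z$. Indeed, the rational cycle $C/(K\cdot C)-C'/(K\cdot C')$ is orthogonal to $A$, hence to every $A_j$.
\item[(S2)] The slope of an exceptional curve $E$ lies in $\Lambda$, because $-K\cdot E=d_E$ divides every $D\cdot E$. So does the slope of a fibre of a conic bundle, which is half the degree of $A$ on the generic fibre.
\end{enumerate}

For $x\in\Bs(Z/Y)$, let $E_x$ be the total transform on $Z$ of its exceptional curve, and put $m_x=s(E_x)$. This is the multiplicity of $A$ at $x$, in the sense that $A=A_Y-\sum m_xE_x$. If $y\in\Bs(Z/Y)$ lies on the exceptional curve of $x$, then $0<A\cdot(E_x-E_y)=m_x\deg x-m_y\deg y$. Since $\deg y\ge\deg x$, we get
\begin{equation}\label{eq:near}
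m_y<m_x .
\end{equation}

\begin{definition}
Let $X/B$ be a vertex, and let $\mu$ be the common slope of the curves contracted by $X\to B$. The \emph{weight} of $X/B$ is
\[
w(X/B)=\mu\dim B+\sum_{x\in\Bs(Z/X)}m_x\ \in\ \Lambda .
\]
An edge \emph{descends} from a vertex if its other end has smaller weight. A \emph{sink} is a vertex from which no edge descends.
\end{definition}

Fix a vertex $X/B$. The class $A_X+\mu K_X$ is numerically trivial over $B$, so on $Z$ we have
\begin{equation}\label{eq:NF}
A+\mu K_Z\equiv\beta F+\sum_{x\in\Bs(Z/X)}(\mu-m_x)E_x .
\end{equation}
Here $F$ is a closed fibre and $\beta\in\RR$ if $B\ne T$, while $\beta=0$ and the term $\beta F$ is absent if $B=T$. By (S1), $m_x\ne\mu$ for all $x$, since $E_x^2<0$ and $E_x$ is orthogonal to the curves of $X$. Also $\beta\neq0$ when $B\neq T$. Otherwise all curves on $X$ would have slope $\mu$, contradicting (S1) and $\rho(X/T)=2$.

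\begin{lemma}\label{lem:direction}
The two ends of an edge have different weights. An edge obtained by blowing up $x\in X$ descends from $X/B$ if and only if $m_x>\mu$. An edge $X/T$ descends from $X/B$ if and only if $\beta<0$.
\end{lemma}

\begin{proof}
Let $R$ and $R'$ be the exceptional curves or fibres spanning the two rays of the edge, and let $X/B$ and $X'/B'$ be the corresponding ends. The sums defining the two weights differ in one term only:
\[
w(X/B)-w(X'/B')=s(R)-s(R').
\]
If the edge is the blow-up $Y/B$ of $x$, then $s(R)=m_x$ and
\[
(A_Y+\mu K_Y)\cdot R'=(\mu-m_x)\,R\cdot R',\qquad R\cdot R'\ge0 .
\]
Hence either $s(R')\le\mu<m_x$ or $s(R')\ge\mu>m_x$. If the edge is $X/T$, then $s(R)=\mu$ and $(A_X+\mu K_X)\cdot R'=\beta F\cdot R'$ with $F\cdot R'>0$. Hence $s(R')-\mu$ has the sign of $\beta$.
\end{proof}

The next lemma shows that all these descending edges exist.

\begin{lemma}\label{lem:ample}
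Let $Y\to X$ be the blow-up of $r\geq0$ distinct points $x_1,\dots,x_r\in X$ of $\Bs(Z/X)$ with $m_{x_j}>\mu$. Then $-K_Y$ is ample over $B$. If $\beta<0$, it is ample over $T$.
\end{lemma}

\begin{proof}
Let $S=B$ in the first case and $S=T$ in the second. We have
\[
-\mu K_Y\equiv A_Y-\beta F+\sum(m_{x_j}-\mu)E_{x_j},
\]
and $A_Y-\beta F$ is ample over $S$. So $-K_Y$ is positive on every curve contracted by $Y\to S$ other than the $E_{x_j}$. It is positive on the $E_{x_j}$ by (F1). If $S$ is a point, the right-hand side is a non-zero effective class, so also $K_Y^2>0$. Now apply (F5).
\end{proof}

\begin{proposition}\label{prop:sink}
The graph $\Gamma(Z/T)$ has at most one sink.
\end{proposition}

\begin{proof}
Let $X/B$ be a sink. By Lemmas~\ref{lem:direction} and~\ref{lem:ample}, we have $\beta\ge0$, and $m_x<\mu$ for the points $x\in\Bs(Z/X)$ lying on $X$. By \eqref{eq:near}, the same inequality holds at the infinitely near points. Thus \eqref{eq:NF} reads
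\[
A+\mu K_Z\equiv P+N,
\]
where $P=\beta F$ is nef and pulled back from $X$, and $N$ is effective with support the whole exceptional locus of $Z\to X$.

Let $X'/B'$ be another sink, with data $\mu',P',N'$. A curve $C'$ contracted by $X'\to B'$ is nef. So $(A+\mu K_Z)\cdot C'\ge0$, which says that $\mu'\ge\mu$. By symmetry $\mu=\mu'$, and hence $P+N\equiv P'+N'$.

We finish as for the uniqueness of the Zariski decomposition. Write $N-N'=G-G'$, with $G,G'$ effective and without common components. Then $G\le N$ is exceptional over $X$, so $G\cdot P=0$ and
\[
G^2\ge G\cdot(G-G')=G\cdot P'\ge0 .
\]
The span of the $E_x$ is negative definite by (F1), so $G=0$. Likewise $G'=0$. Thus $N=N'$, and $X=X'$ by (F2). Finally $P\equiv P'$, and $P$ is orthogonal to exactly the curves contracted by $X\to B$. So $B=B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sarkisov}(1)]
Start at any vertex and follow descending edges. The weights lie in $\Lambda$, so the path stops. It stops at the unique sink.
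\end{proof}

\subsection{Elementary relations}\label{ss:relations}

\begin{lemma}\label{lem:cycle}
If a rank $3$ fibration $W/S$ dominates a Mori fibre space, then $\Gamma(W/S)$ is a finite cycle.
\end{lemma}

\begin{proof}
Let $X/B$ be a vertex. If $B\neq S$, then $W\to X$ is a single blow-up, and the edges at $X/B$ are $W/B$ and $X/S$. If $B=S$, then $W\to X$ blows up two points $x,y$. Both lie on $X$: if $y$ were infinitely near $x$, the curve $E_x-E_y$ would have $K_W$-degree $\deg y-\deg x\ge0$. The edges at $X/B$ are then the blow-ups of $x$ and of $y$. In both cases these are rank $2$ fibrations by (F5). So every vertex has valency $2$.

Apply Section~\ref{ss:proof} to $W/S$ in place of $Z/T$. Since $-K_W$ is ample over $S$, slopes are bounded, so the weight takes finitely many values. Every vertex is therefore joined to the sink by a path of bounded length. Hence the graph is connected and finite, and so it is a cycle.
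\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sarkisov}(2)]
Take a non-constant closed path, and let $X/B$ be a vertex of maximal weight on it. The two adjacent edges of the path descend from $X/B$. If they coincide, we cancel them.

Otherwise, by Lemma~\ref{lem:direction}, either they blow up two distinct points of multiplicity greater than $\mu$, or one blows up such a point and the other is $X/T$ with $\beta<0$. In both cases Lemma~\ref{lem:ample} gives a rank $3$ fibration $W/S$ dominating the two edges, with $W$ dominated by $Z$. The cycle $\Gamma(W/S)$ is a subgraph of $\Gamma(Z/T)$.

Section~\ref{ss:proof} applies to $W/S$ with the divisor $A_W$, and the resulting weight differs from $w$ by a constant. By Proposition~\ref{prop:sink}, $w$ has only one local minimum on the cycle. It therefore has only one local maximum, which is $X/B$. We replace our two edges by the rest of the cycle, all of whose vertices have smaller weight.

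Each step either lowers the maximal weight on the path, or keeps it and lowers the number of times it is attained. As the weights lie in $\Lambda$, we reach a constant path.
\end{proof}

\section{Rank $1$ fibrations on rational surfaces}\label{s:rank1}

From now on $T=\Spec k$ and all surfaces are rational over $k$. Such a surface $X$ has a rational point and satisfies $h^1(\OO_X)=h^2(\OO_X)=0$, and $\Pic X$ is a non-degenerate lattice. Indeed, these properties hold for $\PP^2$, and by (F1) they pass through a blow-up in both directions. Let $\Delta(X)$ be the absolute value of the discriminant of $\Pic X$. If $Y\to X$ blows up a point of degree $a$, then
\begin{equation}\label{eq:disc}
\Delta(Y)=a\,\Delta(X),\qquad K_Y^2=K_X^2-a .
\end{equation}

\subsection{Del Pezzo surfaces}
Let $X$ be a rational del Pezzo surface with $\Pic X=\ZZ H$ and $H$ ample. We write
\[
-K_X=iH,\qquad q=H^2=\Delta(X),\qquad d=K_X^2=i^2q .
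\]

\begin{lemma}\label{lem:index}
If $i>1$, then either $(i,q)=(3,1)$ and $X\simeq\PP^2$, or $(i,q)=(2,2)$ and $X$ is a quadric in $\PP^3$.
\end{lemma}

\begin{proof}
By (F6), $h^0(H)\ge1+\frac12q(i+1)\ge2$. So some $C\in|H|$ passes through a rational point. It is integral because $H$ generates $\Pic X$, and $d_C=1$ because of the rational point. By (F3),
\[
0<\tfrac12(i-1)q=\chi(\OO_C)\le1 .
\]
Hence $(i,q)$ is $(3,1)$ or $(2,2)$, and $h^1(\OO_C)=0$.

Since $h^1(\OO_X)=0$, all sections of $H|_C$ lift to $X$. By Lemma~\ref{lem:genus0}, $|H|$ has no base points and defines a finite morphism $\varphi\colon X\to\PP^{q+1}$. Its image $Q$ spans $\PP^{q+1}$ and has degree at most $q$, so it is $\PP^2$ or a quadric. In both cases $\chi(\OO_Q(n))=1+\frac12qn(n+i)=\chi(nH)$. The cokernel of $\OO_Q\hookrightarrow\varphi_*\OO_X$ thus has Hilbert polynomial zero, and $X\simeq Q$.
\end{proof}

\begin{remark}
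The rational point is essential here. Tanaka \cite[Theorem 1.3]{Tan26} treats del Pezzo surfaces of index at least $2$ in general, using base change and inseparable covers. He also finds a regular one in characteristic $2$ with $i=2$ and $d=16$.
\end{remark}

\subsection{Conic bundles}
Let $\pi\colon X\to B$ be a rational Mori conic bundle. The curve $B$ has a rational point, and $H^1(\OO_B)\subset H^1(\OO_X)=0$. So $B\simeq\PP^1$ by Lemma~\ref{lem:genus0}. Let $F$ be the fibre over a rational point, and let $\delta$ be the least positive value of $D\cdot F$ for $D\in\Pic X$. Since $K_X\cdot F=-2$, we have $\delta\in\{1,2\}$. It is the least positive degree of a divisor on the generic fibre, so it depends only on that fibre.

\begin{lemma}\label{lem:conic}
With this notation, the following hold.
\begin{enumerate}
\item $F^\perp=\ZZ F$ and $\Delta(X)=\delta^2$.
\item If $\delta=1$, then $X/B$ is a Hirzebruch surface, so $K_X^2=8$.
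\item If $\delta=2$ and $K_X^2\ge5$, then $-K_X$ is ample.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $F=nD$ with $n\geq1$, then $D\cdot(D-K_X)=2/n$ is an even integer by (F6), so $n=1$. As $\Pic X$ is non-degenerate of rank $2$, we get $F^\perp=\ZZ F$. So $F$ and any $D$ with $D\cdot F=\delta$ form a basis, with Gram determinant $-\delta^2$.

(2) Let $D\cdot F=1$. By Lemma~\ref{lem:rank}, the fibre over a point $b$ is $nC$ for some curve $C$. Then $n\,D\cdot C=\deg b$, while $\deg b$ divides $d_C$ and $d_C$ divides $D\cdot C$. So $n=1$ and $d_C=\deg b$. By (F3), also $\chi(\OO_C)=\deg b$, so $h^1(\OO_C)=0$. Lemma~\ref{lem:genus0} gives $C\simeq\PP^1_{k(b)}$, with $D|_C$ of degree $1$. By cohomology and base change, $X\simeq\PP(\pi_*\OO_X(D))$. Vector bundles on $\PP^1$ split, so this is a Hirzebruch surface.

(3) The divisor $2K_X+F$ is negative on $F$, so it is not effective. Hence (F6) gives $h^0(-K_X-F)\ge K_X^2-2>0$. A member of $|-K_X-F|$ has degree $2=\delta$ on $F$. It therefore has exactly one horizontal component $C$, of multiplicity $1$. By (1),
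\[
-K_X\sim C+\ell F\quad\text{for some integer }\ell\ge1 .
\]
By (F3), $\ell=\chi(\OO_C)\le d_C\le C\cdot F=2$. So $-K_X\cdot C=K_X^2-2\ell>0$. The divisor $C+\ell F$ is positive on every other curve as well, and (F5) applies.
\end{proof}

\section{Classification of Sarkisov links}\label{s:links}

We keep the notation $H,i,q,d$ and $F,\delta$ of Section~\ref{s:rank1}. Primes refer to the second end of a link.

\subsection{Links of type I and III}

\begin{proposition}\label{prop:I}
Suppose that the blow-up $Y\to X$ of a point of degree $a$ gives a link of type \textup{I} from $X$ to $Y/\PP^1$. Then one of the following holds:
\begin{enumerate}
\item $X\simeq\PP^2$, $a=1$, $\delta=1$ and $Y\simeq\FF_1$;
\item $X\simeq\PP^2$, $a=4$, $\delta=2$ and $K_Y^2=5$;
\item $X$ is a quadric, $a=2$, $\delta=2$ and $K_Y^2=6$;
\item $K_X^2=4$ and $K_Y^2=3$.
\end{enumerate}
\end{proposition}

\begin{proof}
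We have $qa=\Delta(Y)=\delta^2\in\{1,4\}$. If $i>1$, Lemma~\ref{lem:index} gives the first three cases. If $i=1$, then $q-a=K_Y^2>0$ forces $(q,a)=(4,1)$.
\end{proof}

\subsection{Links of type II}
Consider first a link $X\leftarrow Y\to X'$ over $\Spec k$. Let $a,a'$ be the degrees of the two points blown up, and let $E,E'$ be the exceptional curves.

\begin{proposition}\label{prop:IIpoint}
Suppose that $X$ is $\PP^2$, is a quadric, or has degree $5$ or $6$. Then the same is true of $X'$, and the link appears in Table~\ref{tab:links}.
\end{proposition}

\begin{table}[ht]
\[
\begin{array}[t]{c|cc|c|l}
d&a&a'&d'&E'\\ \hline
9&2&1&8&H-E\\
 &3&3&9&3H-2E\\
 &5&1&5&2H-E\\
 &6&6&9&12H-5E\\
 &7&7&9&21H-8E\\
 &8&8&9&48H-17E\\ \hline
6&1&3&8&H-3E\\
 &2&2&6&H-2E\\
 &3&3&6&2H-3E\\
 &4&4&6&4H-5E\\
 &5&5&6&10H-11E
\end{array}
\qquad\quad
\begin{array}[t]{c|cc|c|l}
d&a&a'&d'&E'\\ \hline
8&1&2&9&H-2E\\
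 &3&1&6&H-E\\
 &4&4&8&4H-3E\\
 &5&2&5&3H-2E\\
 &6&6&8&12H-7E\\
 &7&7&8&28H-15E\\ \hline
5&1&5&9&2H-5E\\
 &2&5&8&3H-5E\\
 &3&3&5&3H-4E\\
 &4&4&5&8H-9E
\end{array}
\]
\caption{Links of type II over a point. Degree $9$ stands for $\PP^2$, and degree $8$ for a quadric.}
\label{tab:links}
\end{table}

\begin{proof}
Put $n=K_Y^2>0$. Applying \eqref{eq:disc} at both ends gives
\begin{equation}\label{eq:two}
qa=q'a',\qquad d-a=d'-a'=n .
\end{equation}
Write $E'=uH-vE$, and take determinants in the basis $(H,E)$ of $\Pic Y$. We have $-K_Y=iH-E=i'H'-E'$, and $(H',E')$ is also a basis. So $\det(-K_Y,E)=i$ and $\det(-K_Y,E')=\pm i'$. The sign is negative, because the ample class $-K_Y$ lies between $E$ and $E'$. Thus $u-iv=-i'$. Substituting into $a'=-K_Y\cdot E'=iqu-av$, we get
\begin{equation}\label{eq:class}
v=\frac{a'+ii'q}{n},\qquad u=iv-i' .
\end{equation}

\emph{Suppose $i=i'$.} Then \eqref{eq:two} gives $(n+a)a=(n+a')a'$, so $a=a'$ and $d=d'$. By \eqref{eq:class}, $v=2d/n-1$, so $n$ is a divisor of $2d$ smaller than $d$. These are exactly the rows of the table with $d=d'$.

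\emph{Suppose $i\neq i'$.} Inverting the link if necessary, assume $i>i'$. By Lemma~\ref{lem:index} there are three cases. In each we solve \eqref{eq:two}, keeping in mind that $1\le a'<d'$.
\begin{itemize}
\item If $(i,i')=(3,2)$, then $a=2a'$ and $9-a=8-a'$. So $(a,a',d')=(2,1,8)$.
\item If $(i,i')=(3,1)$, then $a=d'a'$ and $9-a=d'-a'$. So $(d'-1)(a'+1)=8$, and $(a,a',d')=(5,1,5)$.
\item If $(i,i')=(2,1)$, then $2a=d'a'$ and $8-a=d'-a'$. So $(d'-2)(a'+2)=12$, and $(a,a',d')$ is $(3,1,6)$ or $(5,2,5)$.
\end{itemize}
These four links and their inverses are the rows with $d\ne d'$.

In every case $i'>1$ or $d'\in\{5,6\}$, so $X'$ is as claimed by Lemma~\ref{lem:index}. The last column of the table is \eqref{eq:class}.
\end{proof}

\begin{proposition}\label{prop:IIcurve}
A link $X\leftarrow Y\to X'$ of type \textup{II} over $\PP^1$ is an elementary transformation: it blows up a point and contracts the strict transform of the fibre through it. It preserves $\delta$ and $K^2$.
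\end{proposition}

\begin{proof}
The first claim was seen in the proof of Lemma~\ref{lem:tworay}. The generic fibre is unchanged, so $\delta=\delta'$. If $a,a'$ are the degrees of the points blown up, then $a\delta^2=\Delta(Y)=a'\delta^2$. So $a=a'$ and $K_X^2=K_{X'}^2$.
\end{proof}

\subsection{Links of type IV}

\begin{proposition}\label{prop:IV}
A link of type \textup{IV} on a rational surface $Y$ with $K_Y^2\ge5$ is the exchange of the two rulings of $\PP^1\times\PP^1$.
\end{proposition}

\begin{proof}
Let $e=F\cdot F'$. Since $K_Y\cdot F=K_Y\cdot F'=-2$ and $\rho(Y)=2$, we have $-K_Y\equiv\frac2e(F+F')$. So $K_Y^2=8/e$, which forces $e=1$. The two fibrations define a morphism $Y\to\PP^1\times\PP^1$. It is finite of degree $e=1$, hence an isomorphism.
\end{proof}

\subsection{Proof of the classification}\label{ss:main}

\begin{proof}[Proof of Theorem B]
Let $\mathcal L$ be the class of rational Mori fibre spaces of the following kinds:
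\begin{itemize}
\item over a point: $\PP^2$, quadrics, and surfaces of degree $5$ or $6$;
\item over $\PP^1$: those with $\delta=1$, and those with $\delta=2$ and $K^2\in\{5,6\}$.
\end{itemize}
The members with $\delta=1$ are Hirzebruch surfaces by Lemma~\ref{lem:conic}(2). So all members have $K^2\ge5$, and none is an end of a link as in Proposition~\ref{prop:I}(4).

By Propositions~\ref{prop:I}--\ref{prop:IV}, a link with one end in $\mathcal L$ has its other end in $\mathcal L$, and it is one of the links in part (2) of the theorem. As $\PP^2\in\mathcal L$, Theorem~\ref{thm:sarkisov}(1) shows that $\mathcal L$ contains every rational Mori fibre space.

It remains to describe a member $X/\PP^1$ with $K_X^2\in\{5,6\}$. By Lemma~\ref{lem:conic}(3), $X$ is a del Pezzo surface. So $X/\Spec k$ is a rank $2$ fibration, and it gives a link of type III or IV starting from $X/\PP^1$. Proposition~\ref{prop:IV} excludes type IV. By Proposition~\ref{prop:I}, $X$ is the blow-up of $\PP^2$ at a point of degree $4$ if $K_X^2=5$, and of a quadric at a point of degree $2$ if $K_X^2=6$.
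\end{proof}

\end{document}
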